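# The Gaussian cutoff profile for random walk on the giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Lubetzky, Peres and Sly proved that simple random walk on the giant component of $\mathcal G(n,\lambda/n)$, started from a typical vertex, has cutoff with a window of at most $(\log n)^{1/2+o(1)}$. We prove that the window has order exactly $\sqrt{\log n}$ and that the profile is Gaussian. The rate of convergence to the profile is optimal up to a power of $\log\log n$, so the mixing time is determined up to an additive error $(\log\log n)^{O(1)}$. The same holds for uniform graphs with prescribed degrees under a $(1+\delta)$-moment condition, which allows leaves and infinite variance. The upper bound comes from an edge switching and uses no spectral gap.

## 1. Introduction

Let $P$ be the kernel of non-lazy simple random walk on a finite graph, and let $\pi_v$ be the stationary law on the component of $v$. For real $t\ge0$ put
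$$D_v(t)=\|P^{\lfloor t\rfloor}(v,\cdot)-\pi_v\|_{\rm TV},\qquad t_{\rm mix}^{(v)}(\varepsilon)=\min\{t:D_v(t)<\varepsilon\}.$$
We write $\mathcal C_1$ for the largest component and $\Phi$ for the standard normal distribution function.

### Previous results

Berestycki, Lubetzky, Peres and Sly [5, Theorem 1] proved that, for fixed $\lambda>1$ and a uniform vertex $v$ of the giant of $\mathcal G(n,\lambda/n)$, with high probability (w.h.p.)
$$\big|t_{\rm mix}^{(v)}(\varepsilon)-(\nu\mathbf d)^{-1}\log n\big|\le(\log n)^{1/2+o(1)}.$$
Here $\nu$ is the speed of the walk and $\mathbf d$ the dimension of harmonic measure on the Poisson($\lambda$) Galton–Watson tree [15].

Their Theorem 2 treats i.i.d. degrees with finite second moment and maximum at most $\exp((\log n)^{1/2-\delta})$. It bounds the window by $\sqrt{\log n}(\log\log n)^3$, or by $O(\sqrt{\log n})$ if the minimum degree is at least three. In the latter case Ben-Hamou, Lubetzky and Peres [3] extended the result to the worst starting vertex.

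Gaussian profiles are known in two related settings:

- on regular graphs, where harmonic measure on the covering tree is uniform [14, 13, 1];
- for non-backtracking and directed walks, where it is an explicit product along the trajectory [4, 7].

For simple random walk on other irregular random graphs, [9, 10, 20] prove cutoff with upper bounds on the window, and [9] gives a Gaussian lower bound for random lifts. The recent paper of Sly and Yang [20] on preferential attachment leaves the optimal window and the profile open for that model. To my knowledge, neither has been determined for the giant component or for irregular degree sequences.

### New results

**Theorem 1.** Fix $\lambda>1$ and let $h=\nu\mathbf d$. There are constants $\sigma\in(0,\infty)$ and $C$ with the following property. For every fixed $M$, w.h.p. all but at most $n/(\log n)^M$ vertices $v$ of the giant of $\mathcal G(n,\lambda/n)$ satisfy
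$$\sup_{t\ge0}\left|D_v(t)-\Phi\left(\frac{h^{-1}\log n-t}{\sigma\sqrt{\log n}}\right)\right|\le\frac{(\log\log n)^C}{\sqrt{\log n}}.\tag{1.1}$$
In particular, for these vertices and each fixed $\varepsilon\in(0,1)$,
$$t_{\rm mix}^{(v)}(\varepsilon)=\frac{\log n}{h}+\sigma\,\Phi^{-1}(1-\varepsilon)\sqrt{\log n}+O\big((\log\log n)^C\big).$$

Since $D_v$ is constant between integers, the left side of (1.1) is always at least $c/\sqrt{\log n}$. So only the power of $\log\log n$ can be improved.

Now let $(d_x)_{x\in[n]}$ be a graphical degree sequence with $n_k$ vertices of degree $k$. Assume that, for a fixed probability distribution $p$ and some $\delta\in(0,1]$,
$$\sum_k k^{1+\delta}p_k<\infty,\qquad \sum_k k(k-2)p_k\in(0,\infty],\tag{H1}$$
$$\sum_k(k+1)\,|n_k/n-p_k|=O(n^{-\delta}).\tag{H2}$$
Let $Z$ have the law $\mathbb P(Z=k-1)\propto kp_k$. Then $\mathbb EZ\in(1,\infty]$ and $\mathbb EZ^\delta<\infty$.

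**Theorem 2.** Let $G$ be a uniform simple graph whose degrees satisfy (H1) and (H2). Then the conclusions of Theorem 1 hold for $\mathcal C_1(G)$, with constants $h,\sigma\in(0,\infty)$ depending only on $p$. If $\mathbb EZ<\infty$, then $h=\nu\mathbf d$ for the Galton–Watson tree with offspring $Z$.

Theorem 2 implies Theorem 1. Given its degrees, $\mathcal G(n,\lambda/n)$ is uniform, and our estimates are uniform given the constant in (H2). Condition (H2) holds w.h.p. with $p$ Poisson, because $\mathbb En_k=np_k+O(1)$, $\operatorname{Var}n_k=O(n)$ by Efron–Stein, and the maximum degree is w.h.p. at most $\log n$.

Condition (H2) also holds w.h.p., with a smaller $\delta$, for i.i.d. degrees satisfying (H1) and conditioned to have even sum. Indeed, splitting the sum at $k=m$ bounds its mean by $C(m^2n^{-1/2}+m^{-\delta})$, and we may take $m=n^{1/8}$. Thus, for a fixed degree law, Theorem 2 sharpens [5, Theorem 2] and removes its second-moment and maximum-degree hypotheses. It covers all supercritical power laws with exponent greater than two.

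### Method

Sections 2 and 3 show that the information carried by the walk's position on the tree is, up to a small error, a stationary sum obeying a Berry–Esseen theorem. Section 4 transfers this to $G$. We expose the graph only near the trajectories of many independent walks, in the spirit of [7].

Section 5 contains the main new step: the trajectories whose information has exceeded $\log n$ are equidistributed shortly afterwards. To prove this we compute a second moment by switching an edge of the walk with an edge of an independent stationary walk.

Besides textbook facts (see [17]), including the transience of supercritical Galton–Watson trees, we use two published results.

**(BR)** (Bollobás–Riordan [6].) Suppose $n_k/n\to p_k$ for all $k$, the mean degree tends to $\sum kp_k<\infty$, and $\sum k(k-2)p_k>0$. Then the uniform simple graph has $|\mathcal C_1|\ge cn$ w.h.p., for some $c>0$.

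**(J)** (Jirak [12, Theorem 2.2].) Let $\xi_u=g(\beta_u,\beta_{u-1},\dots)\in L^3$, where the $\beta_u$ are i.i.d. in a measurable space. Let $e_m$ be the $L^3$ norm of the change in $\xi_0$ when $\beta_{-m}$ is resampled. Suppose $\sum m^2e_m<\infty$ and $\sum_{u\in\mathbb Z}\operatorname{Cov}(\xi_0,\xi_u)>0$. Then the standardized sum of $u$ consecutive terms is within Kolmogorov distance $O(u^{-1/2})$ of the standard normal law.

Deleting isolated vertices preserves the hypotheses and the law of $Z$, and changes $\log n$ by $O(1)$. So we assume $d_x\ge1$ for all $x$. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

## 2. A Berry–Esseen theorem on the tree

Let $T$ be a random tree whose root $\rho$ has $Z_0\ge1$ children, with $\mathbb EZ_0^\delta<\infty$. The other vertices have independent offspring numbers distributed as $Z$. We need only three laws for $Z_0$: the law $p$, that of $Z+1$, and that of $Z$ given $Z\ge1$.

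Let $T_x$ consist of $x$ and its descendants, and let $X$ be the walk from $\rho$. Write $\mathbf P$ for the joint law of $(T,X)$, and $\mathbf P^*=\mathbf P(\,\cdot\mid|T|=\infty)$.

A *planted* tree is a Galton–Watson tree whose root $o$ has an extra parent $o^-$. Let $\eta$ be the hitting time of $o^-$ by the walk from $o$. By transience, $\mathbb P(\eta=\infty)>0$. Let $Q$ be the law of the planted tree and its walk, conditioned on $\eta=\infty$.

We repeatedly use *freshness*: when the walk first steps onto a vertex $x$, the subtree $T_x$ is a Galton–Watson tree independent of the trajectory so far.

### 2.1 Expansion

Fix a small $\alpha>0$. Call $x$ *$j$-poor* if there is a finite connected set $H$ with $x\in H\subset T_x$ and $|H|\ge j$ whose vertices have at most $\alpha|H|$ children outside $H$. Part (a) below is a form of anchored expansion; compare [8].

**Lemma 2.1.**

(a) The root of $T$, or of a Galton–Watson tree, is $j$-poor with probability at most $Ce^{-cj}$.

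(b) Let $j\ge1/\alpha$. Let $U$ be a set of vertices, none of them $j$-poor, in an infinite rooted tree or in a planted tree with $o^-\notin U$. Then the kernel of the walk killed outside $U$ has norm at most $e^{-1/(18j^2)}$ on $\ell^2(U,\deg)$.

*Proof.* (a) Suppose $|H|=k$. List $H$ and its outside children in breadth-first order, and record membership of $H$ by a binary word. After padding with zeros, there are at most $\binom{k+\lfloor\alpha k\rfloor}{k}$ possible words.

For a fixed word, run the search and reveal offspring only at the letters $1$. The revealed offspring numbers are independent, and apart from the first they are copies of $Z$. Their sum must be at most $(1+\alpha)k$. Since $\mathbb EZ>1$, this has probability at most $Ce^{-c_0k}$, uniformly in small $\alpha$. Choose $\alpha$ so that there are at most $e^{c_0k/2}$ words, and sum over $k\ge j$.

(b) Every finite connected $H\subset U$ has edge boundary $|\partial H|\ge|H|/j$. For $|H|\ge j$ this holds because its top vertex is not poor, and otherwise because $\partial H\ne\emptyset$. The total degree of $H$ is therefore at most $2|H|+|\partial H|\le3j|\partial H|$. Apply Cheeger's inequality for the killed walk. ∎

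### 2.2 Regeneration

A *cut time* of a finite or infinite path $\gamma$, in any graph, is a time $u\ge1$ such that $\{\gamma_w:w<u\}$ and $\{\gamma_w:w\ge u\}$ are disjoint. The edge $\gamma_{u-1}\gamma_u$ is then traversed exactly once.

Let $\tau_1<\tau_2<\cdots$ be the cut times of $X$. Put $\tau_0=0$ and $x_i=X_{\tau_i}$. The *block* $B_i$ consists of:

- the path $X[\tau_i,\tau_{i+1}]$;
- the marked tree $\Gamma(B_i)$, obtained from $T_{x_i}$ by deleting the strict descendants of $x_{i+1}$ and marking $x_{i+1}$.

Set
$$\ell(B_i)=\tau_{i+1}-\tau_i,\qquad \Lambda(B_i)=\sum_{\tau_i\le u<\tau_{i+1}}(1+\log\deg X_u).$$

For a possible value $\gamma$ ending at $x$, the event $\{X[0,\tau_i]=\gamma\}$ says that the walk follows $\gamma$ and then stays in $T_x$ forever. By freshness, the subtree and the walk after $\tau_i$ have law $Q$, independently of the earlier blocks.

The next lemma shows in particular that $\tau_1<\infty$ almost surely under $\mathbf P^*$ and under $Q$. So under $\mathbf P^*$ the blocks $B_1,B_2,\dots$ are i.i.d. and independent of $B_0$. This is the classical regeneration structure [16, 19]. We prove the tail bound we need because we allow leaves and infinite mean. See [11] for related return-probability bounds.

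**Lemma 2.2.** For $i=0,1$, we have $\mathbf P^*(\Lambda(B_i)>k)\le Ce^{-k^c}$.

*Proof.* By freshness, the planted walk visits a $j$-poor vertex before $\eta$ and by time $u$ with probability at most $C(u+1)e^{-cj}$. Lemma 2.1(b) then gives
$$\mathbb P(\eta=u+1)\le\mathbb P(X_u=o,\ \eta>u)\le C(u+1)e^{-cj}+e^{-u/(18j^2)}.$$
Taking $j=\lceil u^{1/3}\rceil$ yields $\mathbb P(k<\eta<\infty)\le Ce^{-ck^{1/3}}$.

On $T$, start a *trial* whenever the walk steps onto a new vertex while no trial is running. End the trial when the walk returns to that vertex's parent. Given the past, each trial has duration distributed as $\eta$. An infinite trial starts at a cut time.

Except with probability $Ce^{-ck^{1/3}}$, there are fewer than $k$ finite trials and each lasts at most $k$ steps. In that case at most $j=k^2$ vertices are visited before $\tau_1$.

In an infinite tree, the mean exit time from a connected set of at most $j$ vertices is at most $2j^2$, by the commute-time identity. So while the range has size at most $j$, it grows in each period of $4j^2$ steps with conditional probability at least $1/2$. It therefore exceeds $j$ by time $16j^3$, except with probability $e^{-cj}$. Hence
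$$\mathbf P^*(\tau_1>16k^6)\le Ce^{-ck^{1/3}}.$$

Deleting $o^-$ increases the probability of each path that avoids it. So $Q\le C\mathbf P^*$ when $Z_0$ is distributed as $Z$ given $Z\ge1$, and the same tail bound holds for $\ell(B_1)$.

Finally, by freshness, the walk meets a degree above $e^k$ within $k$ steps with probability at most $C(k+1)e^{-\delta k}$, under either $\mathbf P^*$ or $Q$. Together these bounds prove the lemma. ∎

For $i\ge1$, let $b(B_i)$ be the probability that a walk from $x_i$ never hits $x_{i+1}$ or the parent of $x_i$. It depends only on $\Gamma(B_i)$.

With positive probability, $x_1$ has two children with transient subtrees and the walk immediately enters the first one forever. The same marked tree also arises if the walk first steps to the second child and back. Hence, for some $b_0\in(0,1)$, the block $B_1$ satisfies
$$\mathbb P(\ell=1)>0,\qquad \mathbb P(b\ge b_0)>0,\qquad \mathbb E\operatorname{Var}(\ell\mid\Gamma)>0.\tag{2.1}$$

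### 2.3 Hitting costs

Let $F(x)$ be the probability, given $T$, that the walk from $\rho$ ever hits $x$. Let $e^{-J_i}$ be the probability, given $T$, that a walk from $x_i$ hits $x_{i+1}$. Then
$$-\log F(x_i)=\sum_{j<i}J_j,\qquad 0\le J_i\le\Lambda(B_i),\qquad e^{-J_i}\le1-b(B_i)\quad(i\ge1).\tag{2.2}$$

More generally, take a finite or left-infinite chain of blocks, and glue each marked vertex to the root of the next block. The *cost* $J$ of the chain is minus the logarithm of the probability that a walk from the root of the last block hits that block's marked vertex. The cost depends only on the marked trees.

Suppose two chains end with the same block $B$ and share a final stretch of non-initial blocks, at least $m$ of which have $b\ge b_0$. Then their costs satisfy
$$|J-J'|\le e^{\Lambda(B)}(1-b_0)^m.\tag{2.3}$$
To see this, note that a walk leaving the shared stretch must pass from the root of each shared block to its parent. By the strong Markov property this has probability at most $(1-b_0)^m$. So both hitting probabilities lie in $[f,f+(1-b_0)^m]$, where $f\ge e^{-\Lambda(B)}$ is the probability of hitting the marked vertex without leaving the stretch.

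### 2.4 A stationary version indexed by time

We represent the renewal process by coalescing orbits; compare [2]. Let $(\beta_u)_{u\in\mathbb Z}$ be an array of i.i.d. copies of $B_1$, and consider the map $u\mapsto u+\ell(\beta_u)$. The blocks along the forward orbit of any fixed integer are i.i.d. copies of $B_1$.

Call $u$ a *junction* if $b(\beta_u)\ge b_0$ and $w+\ell(\beta_w)\le u$ for all $w<u$. Every orbit that starts at or before a junction passes through it.

**Lemma 2.3.** A finite set $\mathcal T\subset\mathbb Z$ contains no junction with probability at most $Ce^{-|\mathcal T|^c}$.

*Proof.* Choose $k=\lfloor|\mathcal T|^{1/2}\rfloor$ points of $\mathcal T$ at mutual distances at least $k$. For these points $u$, the events
$$\{b(\beta_u)\ge b_0,\ \ \ell(\beta_{u-i})\le i\text{ for }1\le i<k\}$$
are independent. Each has probability at least $c_1=\mathbb P(b\ge b_0)\prod_{i\ge1}\mathbb P(\ell\le i)$, which is positive by (2.1) and Lemma 2.2. So the probability in question is at most $(1-c_1)^k+k\sum_{i\ge k}\mathbb P(\ell>i)$. ∎

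The union $\mathcal R$ of the forward orbits of all junctions is therefore almost surely a single bi-infinite orbit. Whether $u\in\mathcal R$ is determined by $(\beta_w)_{w<u}$.

For $u\in\mathcal R$, let $\xi_u$ be the cost of the chain $(\beta_w:w\in\mathcal R,\ w\le u)$. For $u\notin\mathcal R$, let $\xi_u=0$. Then $\xi_u$ is a fixed function of $(\beta_u,\beta_{u-1},\dots)$, and $0\le\xi_u\le\Lambda(\beta_u)$. Define
$$S_u=\sum_{0\le w<u}\xi_w,\qquad h=\mathbb E\xi_0,\qquad \varsigma^2=\sum_{u\in\mathbb Z}\operatorname{Cov}(\xi_0,\xi_u),\qquad \sigma=\varsigma h^{-3/2}.$$
These are the constants $h$ and $\sigma$ of the theorems. We have $h>0$ because $\xi_u\ge-\log(1-b_0)$ at junctions.

**Proposition 2.4.** We have $0<\varsigma<\infty$, and
$$\sup_y\left|\mathbb P(S_u\le y)-\Phi\Big(\frac{y-hu}{\varsigma\sqrt u}\Big)\right|\le\frac C{\sqrt u}.$$

*Proof.* Resample $\beta_{-m}$. By Lemmas 2.2 and 2.3, the following hold except with probability $Ce^{-m^c}$:

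- both versions of $\beta_{-m}$ have $\ell\le m/2$;
- $\Lambda(\beta_0)\le m^{1/4}$;
- the interval $[-m/2,0)$ contains at least $\sqrt m/4$ junctions.

These junctions are then common to the two arrays, and the two versions of $\mathcal R$ agree from the first of them onwards. By (2.3), $\xi_0$ changes by at most $e^{m^{1/4}}(1-b_0)^{\sqrt m/4}$. For $m\ge1$ it always changes by at most $\Lambda(\beta_0)$. Hence $e_m\le Ce^{-m^c}$ in the notation of (J).

Expanding in martingale differences with respect to the $\beta_w$ gives $|\operatorname{Cov}(\xi_0,\xi_u)|\le\sum_{m\ge0}e_me_{m+u}$ for $u\ge0$. Thus $\operatorname{Var}S_u=\varsigma^2u+O(1)$. By (J), it remains to prove $\varsigma>0$.

Suppose $\varsigma=0$, so that $\operatorname{Var}S_u$ is bounded. Let $0=u_0<u_1<\cdots$ be the orbit of $0$. With probability tending to one, $|u_k-k\,\mathbb E\ell|\le k^{2/3}$. Chebyshev's inequality and a union bound over these values give
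$$\mathbb P\big(|S_{u_k}-hu_k|>k^{2/5}\big)\le o(1)+Ck^{2/3-4/5}\to0.\tag{2.4}$$

Now condition on $(\beta_w)_{w<0}$ and on the sequence of marked trees $\Gamma(\beta_{u_i})$, $i\ge0$. On the event $0\in\mathcal R$, which has positive probability, these data determine $S_{u_k}$. The durations $\ell(\beta_{u_i})$ remain independent.

By (2.1) and the strong law, the conditional variances of the first $k$ durations sum to $(c+o(1))k$, and their conditional third moments sum to $O(k)$. Lyapunov's theorem shows that $u_k$ is conditionally asymptotically normal on the scale $\sqrt k$. This contradicts (2.4). ∎

## 3. A local version of the information

Set
$$L=\log n,\qquad t_1=\lceil2L/h\rceil,\qquad R=\lceil(\log L)^\kappa\rceil,\qquad K=e^{3R^2},\qquad r=R^{13}.$$
A quantity is *negligible* if it is $O(L^{-M})$ for every fixed $M$. Fix $\kappa\ge2$ so large that $e^{-R^c}$ is negligible for the exponents $c$ of Lemmas 2.2 and 2.3. Note that $K=n^{o(1)}$. From now on $n$ is large.

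In any graph, call a vertex *light* if its degree is at most $e^R$, and *heavy* otherwise. A path is light if all its vertices are.

For a light path $\gamma=\gamma[0,t]$, let $U(\gamma)$ and $U^+(\gamma)$ be its neighbourhoods of radii $R$ and $2R$ in the subgraph induced by the light vertices. We call these sets *tubes*. Define the *information* of $\gamma$ by
$$I(\gamma)=-\log P_{\gamma_0}\big(X_t=\gamma_t,\ X[0,t]\subset U(\gamma)\big),$$
where $P_y$ is the law of the walk from $y$ on the given graph. Define $I^+$ in the same way using $U^+$. The value $I(\gamma)$ depends only on $\gamma$, the graph induced on $U(\gamma)$, and the degrees of the vertices of $U(\gamma)$.

A light path $\gamma[0,t]$ is *regular* if:

- **(R1)** $U^+(\gamma)$ induces a tree.
- **(R2)** Any $R$ consecutive integers in $[1,t]$ include a cut time of $\gamma$.
- **(R3)** From any vertex of $U^+(\gamma)$, the walk stays in $U^+(\gamma)$ for $R^{10}$ steps with probability at most $e^{-R^3}$.
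- **(R4)** $I^+(\gamma[0,u'])\ge I(\gamma[0,u])-2R^5$ for all $u\le u'\le t$.

Initial segments of regular paths are regular.

**Proposition 3.1.** Under $\mathbf P^*$, run $k=\lceil L^3\rceil$ conditionally independent walks $X^{(j)}$ from $\rho$. They can be coupled with independent copies $S^{(j)}$ of $S$ so that the following holds outside an event of negligible probability. Every $X^{(j)}[0,t_1]$ is regular, and
$$\big|I(X^{(j)}[0,u])-S^{(j)}_u\big|\le R^5\qquad(j\le k,\ u\le t_1).\tag{3.1}$$

*Proof.* **Step 1: the coupling.** Let $\gamma_j$ be the path of $X^{(j)}$ up to its $R$-th cut time, and let $z_j$ be its endpoint. Let $\mathcal E$ be the event that $z_j\notin\gamma_{j'}$ whenever $j\ne j'$. By (2.2),
$$\mathbf P^*(\mathcal E^c)\le k^2\,\mathbf E^*F(x_R)\le k^2(1-\mathbb Eb)^{R-1},$$
which is negligible.

Fix a possible tuple $(\gamma_j)$ in $\mathcal E$. It occurs exactly when each walk follows $\gamma_j$ and then stays in $T_{z_j}$. These subtrees are disjoint, and the probability of following the paths does not depend on them. Given the tuple, the $k$ futures are therefore independent with law $Q$.

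So we can construct independent arrays $\beta^{(j)}$, independent of the tuple, with the following property. On $\mathcal E$, the blocks $B_R,B_{R+1},\dots$ of $X^{(j)}$ are the entries of $\beta^{(j)}$ along the orbit of its time $\tau_R$. Let $S^{(j)}$ be built from $\beta^{(j)}$. By a union bound it now suffices to treat one walk, and we drop $j$.

**Step 2: comparing $S$ with $F$.** By Lemmas 2.2 and 2.3, outside a negligible event we have:

- $\Lambda(B_i)\le R$ and $\Lambda(\beta_i)\le R$ for $0\le i\le t_1$;
- any $R$ consecutive integers in $[0,t_1]$ include a junction.

In particular $X[0,t_1]$ is light, it satisfies (R2), and $\tau_R\le R^2$.

If $2R^3\le w\le t_1$, then $[\tau_R,w)$ contains at least $R^2$ junctions. So $w\in\mathcal R$ if and only if $w=\tau_i$ for some $i$. In that case (2.3) gives
$$|J_i-\xi_w|\le e^R(1-b_0)^{R^2}\le1/t_1.$$
Times below $2R^3$ contribute between $0$ and $2R^4$ to each of $S_u$ and $\sum_{i:\tau_i<u}J_i$.

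If $\tau_m\le u<\tau_{m+1}$, then both $\sum_{i:\tau_i<u}J_i$ and $-\log F(X_u)$ lie between $-\log F(x_m)$ and $-\log F(x_m)+\Lambda(B_m)$. Therefore
$$|-\log F(X_u)-S_u|\le3R^4\qquad(u\le t_1).\tag{3.2}$$

**Step 3: comparing $F$ with $I$.** Clearly $-\log F(X_u)\le I^+(X[0,u])\le I(X[0,u])$.

For the other direction, let $g_u(x)$ be the probability, given $T$, that $X_u=x$ and that $X[0,u]$ is light and satisfies (R2). At its cut times, such a path lies on the geodesic from $\rho$ to $x$. So it lies in $U(\gamma)$ for every light path $\gamma$ from $\rho$ to $x$. Hence $I(X[0,u])\le-\log g_u(X_u)$.

Given $T$, the probability that $X[0,u]$ is light, satisfies (R2), and has $g_u(X_u)\le e^{-R}F(X_u)$ is at most
$$e^{-R}\sum_{x:\,\operatorname{dist}(\rho,x)\le u}F(x).$$
Vertices of depth at most $u$ are visited only before $\tau_{u+1}$. The mean of this bound is therefore at most $e^{-R}\,\mathbf E^*\tau_{u+1}$, which is negligible.

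Thus, outside a negligible event, both $I$ and $I^+$ are within $R$ of $-\log F(X_u)$ for all $u\le t_1$. With (3.2), this proves (3.1) for both $I$ and $I^+$. Since $S$ is nondecreasing, (R4) follows.

**Step 4: (R1) and (R3).** Property (R1) is automatic. Every vertex of $U^+(X[0,t_1])$ descends from a visited vertex through at most $2R$ generations of light vertices. By freshness and Lemma 2.1(a), some such vertex is $R^3$-poor with probability at most $CKe^{-cR^3}$, which is negligible.

If there is no such vertex, Lemma 2.1(b) applies to the tube, whose total degree is at most $K$. It bounds the probability in (R3) by $\sqrt K e^{-R^4/18}\le e^{-R^3}$. ∎

**Identification of $h$.** By (3.2) and the ergodic theorem, $-\log F(x_i)/\tau_i\to h$ in probability. The harmonic measure of the rays through $x_i$ lies between $F(x_i)\zeta_i$ and $F(x_i)$, where $\zeta_i$ is the probability that a walk from $x_i$ never leaves $T_{x_i}$. The variables $\zeta_i$, $i\ge1$, are positive and identically distributed. The vertex $x_i$ lies on the limiting ray at depth $(\nu+o(1))\tau_i$. Hence $h=\nu\mathbf d$ when $\mathbb EZ<\infty$.

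## 4. Transfer to the random graph

Put $N=\sum_xd_x\asymp n$ and $\bar\pi(x)=d_x/N$. The law $\bar\pi$ is stationary on the whole graph and does not depend on $G$.

By (H1) and (H2), vertices of degree above $m$ have total degree at most $Cn(m^{-\delta}+n^{-\delta})$. Taking $m=(n/|H|)^{1/2}$ gives
$$\bar\pi(H)\le C(|H|/n)^{\delta/2}\qquad\text{for every nonempty }H\subset[n].\tag{4.1}$$
Applying this twice shows that the closed neighbourhood of any vertex has total degree at most $n^{1-c}$.

View $G$ as a uniform pairing of half-edges among those that give a simple graph. Let $\Pi$ be a feasible set of at most $K$ pairs, and let $e,f$ be two other half-edges. A standard switching argument [18] gives
$$\mathbb P(ef\in G\mid\Pi\subset G)\le(1+n^{-c})/N.\tag{4.2}$$

Indeed, take a simple pairing containing $\Pi$ and $ef$. Choose an ordered pair $e'f'$ of this pairing, not in $\Pi$, whose endpoints avoid the closed neighbourhoods of the endpoints of $ef$. There are at least $N-n^{1-c}$ choices. Replace $ef,e'f'$ by $ee',ff'$. The result is simple and contains $\Pi$, and it determines both the original pairing and the choice. This proves (4.2).

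**The exploration.** We run at most $\lceil L^3\rceil$ walks of length at most $t_1$, stopping each if it reaches a heavy vertex. As a walk proceeds, we reveal all pairs at the vertices of its current tube $U^+$. At most $K$ pairs are revealed in total.

A *collision* occurs when a newly revealed pair leads to a previously discovered light vertex. By (4.2), each pair is a collision with conditional probability at most $K^2/n$. Suppose all walks start at one root or at previously discovered light vertices. Then the revealed graph on light vertices satisfies
$$\mathbb P(\text{its cycle space has dimension at least }i)\le(K^3/n)^i,\qquad i=1,2.\tag{4.3}$$

By (4.2), each new partner is within total variation distance $n^{-c}$ of a uniform half-edge. By (H2), the degree at a uniform half-edge is within $O(n^{-\delta})$ of the law of $Z+1$. So, with failure probability $O(n^{-c})$, we can couple:

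- walks from one uniform vertex with walks on $T$, where $Z_0\sim p$;
- one or two walks from independent $\bar\pi$-distributed vertices with walks on independent trees, where $Z_0\sim Z+1$.

The coupling matches the stopped walks, the graphs induced on their tubes, and the degrees in the tubes. These data determine regularity, the information, and whether the root's component has more than $R$ vertices.

Let $V_*$ be the set of vertices in components with more than $R$ vertices. Let $\theta>0$ be the survival probability of $T$ when $Z_0\sim Z+1$. From now on $v$ is uniform in $[n]$ and independent of $G$.

**Lemma 4.1.**

(a) The probability that $v\in V_*$ and the walk $X[0,t_1]$ from $v$ is not regular is negligible.

(b) Outside a negligible event for $(G,v)$, if $v\in V_*$ then for all $u\le t_1$,
$$\begin{aligned}P_v\big(X[0,u]\text{ light},\ I(X[0,u])\ge L+r\big)&\ge\mathbb P(S_u\ge L+2r)-1/L,\\ P_v\big(X[0,u]\text{ light},\ I(X[0,u])\le L-r\big)&\ge\mathbb P(S_u\le L-2r)-1/L.\end{aligned}$$

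(c) There are a negligible $\epsilon_n$ and a set $\Omega$ of graphs, with negligible complement, such that every $G\in\Omega$ has two properties. First, $\bar\pi(V_*)\le\theta+\epsilon_n$. Second, for every set $\mathcal T$ of $2R$ integers in $[1,t_1]$, a walk $W[0,t_1]$ started from $\bar\pi$ has a cut time in $\mathcal T$ with probability at least $\theta-\epsilon_n$.

*Proof.* Taking $H=T$ in Lemma 2.1(a) gives $\mathbf P(R<|T|<\infty)\le Ce^{-cR}$. So under the coupling, the events $\{v\in V_*\}$ and $\{|T|=\infty\}$ agree up to negligible probability. Part (a) now follows from Proposition 3.1.

For (b), use all $k=\lceil L^3\rceil$ walks. When (3.1) holds, the empirical frequency of each event on the left is at least that of the corresponding event for the $S^{(j)}$. By Hoeffding's inequality, outside a negligible event, each frequency is within $1/(2L)$ of its probability. For the walks we apply Hoeffding's inequality given $(G,v)$.

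For (c), first consider the tree. Read the blocks $B_1,B_2,\dots$ along the orbit of $\tau_1$ in an array independent of $B_0$. Every junction at or after $\tau_1$ is then a cut time. The set $\mathcal T$ has at least $R$ elements larger than $R$. By Lemmas 2.2 and 2.3, the tree walk is light up to time $t_1$ and has a cut time in $\mathcal T$ with $\mathbf P$-probability at least $\theta$ minus a negligible term, uniformly in $\mathcal T$.

Now consider the probability of the same event given $G$. By the couplings with one and two roots, its mean is within $O(n^{-c})$ of the tree value and its variance is $O(n^{-c})$. There are at most $t_1^{2R}=n^{o(1)}$ sets $\mathcal T$, so Chebyshev's inequality and a union bound prove the second property. The same argument applied to the event $\{W_0\in V_*\}$ proves the first. ∎

## 5. Equidistribution by switching

Fix integers $s\ge0$ and $t=s+r\le t_1$. All estimates in this section are uniform in $s$.

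For a path $X$ of length $t$, let $A(X)$ be the event that $X[0,s]$ is light and $I(X[0,s])\ge L+r$. Call $X$ *good* if it is regular and $A(X)$ holds. Define the following functions of $(G,v)$:
$$a=P_v(A(X)),\qquad \mu(x)=P_v(X\text{ good},\ X_t=x),\qquad m=\sum_x\mu(x).$$

**Proposition 5.1.** The expectation $\mathbb E\big[\mathbf 1_{v\in V_*}\,(D_v(t)-1+a)^+\big]$ is negligible.

To prove this, let $X,Y$ be conditionally independent walks of length $t$ from $v$. Call $u\in(s,t]$ *free* if it is a cut time of $X$ and
$$X_{u-1},X_u\notin U(X[0,s])\cup U(Y).$$

**Lemma 5.2.** Let $\mathcal B$ be the event that $X$ and $Y$ are good, $X_t=Y_t$, and there are fewer than $2R$ free times. Then $n\,\mathbb P(\mathcal B)$ is negligible.

*Proof.* Suppose that $X,Y$ are good and $X_t=Y_t$. Write $U=U(X)$ and $U^+=U^+(X)$.

An *excursion* is a segment $Y[u_1,u_2]$ with $u_2\ge u_1+2$, whose endpoints lie in $U$ and whose other vertices lie outside $U$. Call it *long* if $u_2-u_1\ge R$. Excursions that are not long stay in $U^+$. By (R2), a long excursion contains an edge that $Y$ traverses exactly once, and this edge is not inside $U$.

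We first discard three events.

*(i) There is no long excursion.* Then $Y\subset U^+$. Given $G$ and $X$, property (R4) bounds the probability of this event by
$$e^{-I^+(X)}\le e^{2R^5-r}/n.$$

*(ii) There are at least two long excursions.* Close each of two such excursions by a path in the connected set $U$. Modulo 2, this gives two elements of the cycle space. They are linearly independent, since each contains an edge absent from the other. By (4.3), this event has probability at most $K^6/n^2$.

*(iii) There is exactly one long excursion $Y[u_1,u_2]$, and $u_1\ge R^{10}$ or $t-u_2\ge R^{10}$.* Given $G$ and a light $X$, let $\psi(y)$ be the probability that a walk from $y\in U$ begins with a light excursion of length at most $t_1$ that uses some edge exactly once. Put $\Psi=\sum_{y\in U}\psi(y)$.

Such an excursion creates a cycle with $U$. Apply (4.3) to $X$ and one further walk, started from a uniform vertex of $U$. Since $|U|\le K$, we get
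$$\mathbb E[\Psi;\ X\text{ light}]\le K^4/n.$$

In case (iii), $Y$ stays in $U^+$ for $R^{10}$ steps either before or after its long excursion. Sum over $u_1$, and use (R3) with the Markov property at the start and at the end of the excursion. Given $G$ and a good $X$, this bounds the probability by $2t_1e^{-R^3}\Psi$. So (iii) has probability at most $2t_1e^{-R^3}K^4/n$.

Each of the three bounds is negligible after multiplication by $n$. Outside these events, $Y$ spends at most $2R^{10}$ time instants in $U$. We show that there are then at least $2R$ free times.

By (R2), $X$ has at least $R^{12}$ cut times in $(s,t]$. By (R1), $U$ induces a tree. The edges crossed at these cut times are distinct edges of its geodesic from $X_0$ to $X_t$.

If such an edge meets $U(Y)$, then a light path of length at most $R$ joins it to some $Y_w$. That path lies in $U$, so $Y_w\in U$. A ball of radius $R$ in a tree meets at most $2R+2$ edges of a geodesic. So at most $(2R+2)\cdot2R^{10}$ of the cut times are lost in this way.

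The geodesic from any vertex of $X[0,s]$ to $X_{u-1}$ or $X_u$ contains all cut edges with times in $(s,u)$. So at most $R+1$ of the cut edges with times in $(s,t]$ meet $U(X[0,s])$.

The number of free times is therefore at least $R^{12}-(4R+4)R^{10}-R-1\ge2R$. ∎

Let $\mathcal X$ be the event that $G\in\Omega$, both $X$ and $Y$ are good, $X_t=Y_t$, and there are at least $2R$ free times.

**Lemma 5.3.** For a negligible $\epsilon_n'$,
$$(\theta-\epsilon'_n)\,\mathbb E\left[\frac{\mathbf 1_{\mathcal X}}{\bar\pi(Y_t)}\right]\le\mathbb E[a^2].$$

*Proof.* Add a third walk $W$ of length $t$, started from $\bar\pi$ and independent of $(v,X,Y)$ given $G$. A configuration $(G,X,Y,W)$ with $X_0=Y_0$ has probability
$$\mathbb P(G)\,\frac{\bar\pi(W_0)}n\prod_{w<t}\frac1{d_{X_w}d_{Y_w}d_{W_w}},\tag{5.1}$$
where $\mathbb P(G)$ is the same for all simple graphs with the given degrees.

Let $\mathcal X'\subset\mathcal X$ be the event that, in addition, some free time is a cut time of $W$, and $W$ avoids the closed neighbourhood of $U(X)\cup U(Y)$. That neighbourhood has at most $2K$ vertices. By stationarity and (4.1), $W$ meets it with probability $O(n^{-c})$. With Lemma 4.1(c), this gives
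$$\mathbb P(\mathcal X'\mid G,X,Y)\ge(\theta-\epsilon_n')\mathbf 1_{\mathcal X}.\tag{5.2}$$

On $\mathcal X'$, let $u$ be the first free time that is also a cut time of $W$. Form $G'$ by replacing the edges
$$X_{u-1}X_u,\ \ W_{u-1}W_u\qquad\text{with}\qquad X_{u-1}W_u,\ \ W_{u-1}X_u.$$
Exchange the tails of the two walks:
$$X'=(X_0,\dots,X_{u-1},W_u,\dots,W_t),\qquad W'=(W_0,\dots,W_{u-1},X_u,\dots,X_t).$$
We check four properties of the map $(G,X,Y,W)\mapsto(G',X',Y,W')$.

1. *The image is a configuration.* The graph $G'$ has the same degrees as $G$. It is simple because $W$ avoids the closed neighbourhood of $X$. Each deleted edge was used only once by the three walks together, namely at time $u$. So $X',Y,W'$ are paths in $G'$.

2. *The probability (5.1) is unchanged.* The starting vertices are the same, and the factors of the product are only permuted.

3. *In $G'$, the events $A(X')$, $A(Y)$ and $\{W'_t=Y_t\}$ hold.* No altered edge meets $U(X[0,s])\cup U(Y)$. So these tubes and their induced graphs are unchanged. Also $X'[0,s]=X[0,s]$ and $W'_t=X_t=Y_t$.

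4. *The map is injective.* The four segments $X[0,u-1]$, $X[u,t]$, $W[0,u-1]$, $W[u,t]$ are pairwise vertex-disjoint. So in $[1,u]$, the paths $X'$ and $W'$ have the same cut times as $X$ and $W$ respectively. The tubes defining free times are unchanged, and $X'_u=W_u$ lies outside them. Hence $u$ is again the first free time that is a cut time of the third walk. It can thus be read off from the image, and the switch can be undone.

Given $G$, the vertex $W_t$ has law $\bar\pi$ and is independent of $(v,X,Y)$. The four properties therefore give
$$\mathbb E\left[\frac{\mathbf 1_{\mathcal X'}}{\bar\pi(Y_t)}\right]\le\mathbb E\left[\mathbf 1_{A(X)}\mathbf 1_{A(Y)}\frac{\mathbf 1_{W_t=Y_t}}{\bar\pi(Y_t)}\right]=\mathbb P\big(A(X)\cap A(Y)\big)=\mathbb E[a^2].$$
Combine this with (5.2). ∎

*Proof of Proposition 5.1.* We write "negl." for a negligible term. Since $1/\bar\pi\le N=O(n)$, Lemmas 5.2 and 5.3 give
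$$\mathbb E\Big[\mathbf 1_\Omega\sum_x\frac{\mu(x)^2}{\bar\pi(x)}\Big]\le\frac{\mathbb E[a^2]}{\theta}+\text{negl.}$$

Let $\Omega_*=\{G\in\Omega,\ v\in V_*\}$. On $\Omega_*$, the component of $v$ has $\bar\pi$-mass at most $\theta+\epsilon_n$. So $1/\pi_v\le(\theta+\epsilon_n)/\bar\pi$ on that component, and, summing over the component,
$$\mathbb E\Big[\mathbf 1_{\Omega_*}\sum_x\frac{\mu(x)^2}{\pi_v(x)}\Big]\le\mathbb E[a^2]+\text{negl.}\tag{5.3}$$

If $v\notin V_*$, the tube of any path from $v$ is the whole component. Then $e^{-I(X[0,s])}=P^s(v,X_s)$, and hence $a\le R/n$. Also $0\le m\le a$, and $\mathbb E[\mathbf 1_{v\in V_*}(a-m)]$ is negligible by Lemma 4.1(a). Therefore
$$\mathbb E[a^2]=\mathbb E[\mathbf 1_{\Omega_*}m^2]+\text{negl.}$$
Since $\|\mu/\pi_v-m\|_{L^2(\pi_v)}^2=\sum_x\mu(x)^2/\pi_v(x)-m^2$, inequality (5.3) shows that
$$\mathbb E\big[\mathbf 1_{\Omega_*}\|\mu/\pi_v-m\|^2_{L^2(\pi_v)}\big]\quad\text{is negligible.}$$

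Finally, $P^t(v,\cdot)-\mu$ is a nonnegative measure of mass $1-m$. Hence
$$D_v(t)\le(1-a)+(a-m)+\tfrac12\|\mu/\pi_v-m\|_{L^2(\pi_v)}.$$
The proposition follows from Cauchy–Schwarz and the fact that $\mathbb P(\Omega^c)$ is negligible. ∎

## 6. Proof of Theorem 2

Put $t_*=L/h$ and consider the integers $t\in[t_*/2,2t_*]$.

**Upper bound.** Apply Markov's inequality to Proposition 5.1, take a union bound over $t$, and use Lemma 4.1(b). Outside a negligible event, if $v\in V_*$ then for all these $t$,
$$D_v(t)\le\mathbb P(S_{t-r}<L+2r)+2/L.\tag{6.1}$$

**Lower bound.** Suppose that $v\in\mathcal C_1$ and $|\mathcal C_1|\ge cn$. Let $H$ be the set of light vertices $x$ with $P^t(v,x)\ge e^r/n$. Then $|H|\le ne^{-r}$, so $\pi_v(H)\le Ce^{R-r}\le1/L$.

A light path from $v$ of length $t$ with information at most $L-r$ ends in $H$. So on the event of Lemma 4.1(b),
$$D_v(t)\ge P^t(v,H)-\pi_v(H)\ge\mathbb P(S_t\le L-2r)-2/L.\tag{6.2}$$

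**The profile.** When $y$ and $u$ have order $L$, the function $(y-hu)/(\varsigma\sqrt u)$ has partial derivatives $O(L^{-1/2})$. Proposition 2.4, (6.1) and (6.2) therefore give
$$D_v(t)=\Phi\Big(\frac{L-ht}{\varsigma\sqrt t}\Big)+O\Big(\frac r{\sqrt L}\Big).$$

Let $z=(t_*-t)/(\sigma\sqrt L)$. Since $\sigma=\varsigma h^{-3/2}$, the argument of $\Phi$ above equals $z\sqrt{t_*/t}$. For $t\in[t_*/2,2t_*]$,
$$\big|\Phi\big(z\sqrt{t_*/t}\big)-\Phi(z)\big|\le Cz^2e^{-cz^2}L^{-1/2}=O(L^{-1/2}).$$
Thus $D_v(t)=\Phi(z)+O(r/\sqrt L)$ for the integers in this range.

Both $D_v(t)$ and $\Phi(z)$ are nonincreasing in $t$, and $\Phi(z)$ is within $e^{-cL}$ of $1$ and of $0$ at the two ends of the range. So the estimate extends to all integers $t\ge0$. Passing to real $t$ costs $O(L^{-1/2})$. Since $r=O((\log\log n)^{13\kappa})$, we obtain (1.1) with $C=13\kappa+1$.

We have shown that the event
$$\{|\mathcal C_1|\ge cn,\ \ v\in\mathcal C_1,\ \ \text{(1.1) fails at }v\}$$
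has negligible probability. By (BR), $|\mathcal C_1|\ge cn$ w.h.p. By Markov's inequality, for every fixed $M$, w.h.p. at most $n/L^M$ vertices of $\mathcal C_1$ violate (1.1). Inverting (1.1) gives the expansion of $t^{(v)}_{\rm mix}(\varepsilon)$. This proves Theorem 2, and with it Theorem 1. ∎
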